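# Non-linear evolution in the saturation region: exact shift, power corrections and exponential tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Balitsky–Kovchegov equation deep in the saturation region, with the full BFKL kernel and the McLerran–Venugopalan initial condition. The equation is not linearized, and all errors are bounded. We show that the constant in the argument of the Levin–Tuchin law is exactly minus the mean position of the front, and that the speed of the front is half of its variance. We obtain the power corrections to this law to all orders. We then find the asymptotic solution in the whole saturation region. It differs from the known linearized solution: at any rapidity above the initial one, the S-matrix of a large dipole falls exponentially with its size, not as a Gaussian.

## 1 Introduction

The scattering of a dipole on a dense target is governed by the Balitsky–Kovchegov (BK) equation [1, 2]. Analytical solutions are available near the saturation scale [3, 4] and deep inside the saturation region [5]. This paper concerns the second limit.

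We first recall what is known. We use the leading order equation at fixed coupling, for dipoles much smaller than the impact parameter. With $t=\bar\alpha_S(Y-Y_A)$ and $S=1-N=e^{-\Omega}$, it reads

$$
\partial_tS(x)=\int d^2y\,K\,\big[S(y)S(w)-S(x)\big],\qquad K=\frac{x^2}{2\pi\,y^2w^2},\qquad w=x-y. \tag{1.1}
$$

We write $r=|x|$ and $\xi=\ln r^2$. In units of the initial saturation scale, the McLerran–Venugopalan (MV) condition, in the simplified form [6] used in Refs. [7, 8], is

$$
S(r,0)=e^{-r^2/4}. \tag{1.2}
$$

Let $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. The numbers $\bar\gamma\approx0.63$ and $\kappa\approx4.88$ are defined by $\kappa=\chi(\bar\gamma)/\bar\gamma=\chi'(\bar\gamma)$.

Levin and Tuchin [5] found $\Omega\simeq z_s^2/2\kappa$ at large $z_s=\ln(r^2Q_s^2)$. In this form the law has only double logarithmic accuracy [9]. Contreras, Levin and Meneses [7] proposed the refinement

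$$
S=A\exp\Big[-\frac{\big(z_s-A\sqrt{\kappa\pi/2}+2\psi(1)\big)^2}{2\kappa}\Big], \tag{1.3}
$$

with a first correction of order $e^{-z_s^2/\kappa}$. They also solved the linearized equation with the condition (1.2).

The most complete later treatment we know is their homotopy solution [8], whose picture is still in use [10]. It has geometric scaling at small $r$, while at large $r$

$$
\Omega=\frac{(z_s+c)^2-(\xi+c)^2}{2\kappa}+\frac{r^2}{4},\qquad z_s=\kappa t+\xi . \tag{1.4}
$$

The constant $c$ comes from matching at the saturation line, and further iterations were estimated to be small. Power corrections were modelled in Ref. [11] through an ansatz for the cutoff in the linearized equation.

Two problems remain. The constants are fixed at values of $z_s$ where the asymptotic formulae need not hold. Also, Eq. (1.2) gives $S(r/2)^2\gg S(r)$ at large $r$, so the term that is dropped in the linearization is the largest one.

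To solve both problems we regard $N$ as a distribution function in $\xi$, and define the saturation scale $Q(t)$ by its mean:

$$
L(t)=\ln Q^2(t)=-\int\xi\,dN,\qquad z=\xi+L(t)=\int_{-\infty}^{\xi}N\,d\xi'-\int_\xi^\infty S\,d\xi' . \tag{1.5}
$$

With $z_+=\max(z,0)$, we also put

$$
G(r,t)=\int_0^t ds\,\big[\ln r^2Q^2(s)\big]_+ . \tag{1.6}
$$

We prove the following.

**(i) Sum rule.** At every rapidity, $dL/dt=\frac12\int z^2\,dN$.

**(ii) Scaling solution.** As $t\to\infty$ at fixed $z$, $S$ tends to a function $\Sigma(z)$. At large $z$,

$$
\Sigma=A\,e^{-z^2/2\kappa}\Big\{1-\frac{\sigma_1}{\kappa^3}\big[(z+\kappa+1)^2+1-\kappa\big]e^{-z}+O(z^4e^{-2z})\Big\}. \tag{1.7}
$$

Here $A>0$ and $\sigma_n=\int e^{nz}\Sigma\,dz$ are pure numbers. All higher terms follow from a recursion.

**(iii) Tail.** For each $t>0$ the limit $m(t)=\lim_{r\to\infty}\Omega/r$ exists and is finite. It is non-increasing, behaves as $\sqrt{\ln(1/t)}$ for $t\to0$, and tends to a limit $m_\infty\ge1/2$.

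**(iv) General solution.** There is a function $B(r)$, with $B(0+)=-\ln A$ and $B(r)/r\to m_\infty$ at large $r$, such that

$$
\Omega=G(r,t)+B(r)+O(z^2e^{-z})\qquad\text{uniformly for } z\ge1,\ r\le1+t. \tag{1.8}
$$

Moreover, for each $\epsilon>0$ there are $t_\epsilon$ and $C_\epsilon$ such that

$$
|\Omega-G-m_\infty r|\le\epsilon r+C_\epsilon\qquad\text{for all } r>0,\ t\ge t_\epsilon. \tag{1.9}
$$

Throughout, $C$ and $c$ denote positive constants that do not depend on $r$ or $t$.

## 2 Equation and solution in coordinate space

### 2.1 Equation and sum rules

As in the derivation of the BK equation [1, 2], we take the solution defined by the dipole cascade, in which each dipole splits at the rate $K\,d^2y$. This cascade is a branching Lévy process and needs no cutoff [12]. If $r_i$ are the sizes produced from a unit dipole, then

$$
S(r,t)=\big\langle e^{-r^2W_t/4}\big\rangle,\qquad W_t=\sum_ir_i^2,\qquad \Big\langle\sum_i r_i^{2\gamma}\Big\rangle=e^{\chi(\gamma)t}\quad(0<\gamma<1). \tag{2.1}
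$$

In particular $\langle W_t^\gamma\rangle\le e^{\chi(\gamma)t}$. All negative moments of $W_t$ are also finite, locally uniformly in $t$. Indeed, if we always follow the larger daughter, its $\ln r^2$ is a Lévy process whose jumps are at least $-\ln4$.

Thus $S$ is a mixture of Gaussians. This has four consequences.

* $S$ is smooth and decreasing in $r$, with $|\partial_\xi S|\le1$ and $N\le r\langle W_t^{1/2}\rangle$. The moments $M_n=\int e^{n\xi}S\,d\xi$, $n\ge1$, are finite.
* $\Omega$ is concave in $r^2$.
* $f=S/r^2$ is subharmonic for $x\neq0$, because $\partial_\xi^2(e^{-ar^2}/r^2)=[(ar^2+1)^2-ar^2]\,e^{-ar^2}/r^2>0$.
* Under $dN$, $\xi$ is distributed as $\ln(4E/W_t)$, where $E$ is an independent unit exponential variable.

The last property gives

$$
L=\langle\ln W_t\rangle+\gamma_E-\ln4,\qquad \int z^2dN=\frac{\pi^2}{6}+\mathrm{Var}\ln W_t . \tag{2.2}
$$

We now rewrite Eq. (1.1). Remove the discs $|y|<\epsilon$ and $|w|<\epsilon$, so that the virtual term is $-[\ln(r^2/\epsilon^2)+o(1)]S(x)$. Choose $\rho\le r/2$. The real term integrated over the two discs of radius $\rho$ equals $(r^2/\pi)\int_{\epsilon<|y|<\rho}d^2y\,f(y)f(w)$.

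In this integral, add and subtract $f(x)$ from $f(w)$, and use Eq. (1.5) at $\xi=\ln\epsilon^2$. The cutoff cancels, leaving the exact equation

$$
\partial_tS=-(z+T_\rho)\,S+D_\rho+R_\rho , \tag{2.3}
$$

$$
T_\rho=\int_{\ln\rho^2}^\infty S\,d\xi',\qquad D_\rho=\frac{r^2}{\pi}\int_{|y|<\rho}d^2y\,f(y)\,[f(w)-f(x)],\qquad R_\rho=\int_{|y|,|w|>\rho}d^2y\,K\,S(y)S(w).
$$

The first term, $-zS$, is the one kept in Ref. [5]. Subharmonicity gives $D_\rho\ge0$, and clearly $R_\rho\ge0$.

Next we take moments of Eq. (1.1). For an integer $n\ge0$,

$$
\int d\xi\,e^{n\xi}\partial_tS=\iint_{|y|<|w|}\frac{d^2y}{\pi y^2}\frac{d^2w}{\pi w^2}\,|y+w|^{2n}\big[S(y)S(w)-S(y+w)\big]. \tag{2.4}
$$

Put $g(x)=|x|^{2n}S(x)$ and, in complex notation, $y=\omega w$. Replacing $g(y+w)$ by $g(w)$ changes the right-hand side by

$$
\int_{|\omega|<1}\frac{d^2\omega}{\pi|\omega|^2}\int d\ln w^2\,\big[g(w)-g((1+\omega)w)\big].
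$$

This converges absolutely, since $\partial_\xi g$ is integrable. The inner integral is zero for $n\ge1$. For $n=0$ it equals $\ln|1+\omega|^2$, whose angular average vanishes for $|\omega|<1$. The replacement is therefore exact.

For $n=0$ the left-hand side of Eq. (2.4) is $-dL/dt$, and we obtain

$$
v(t)\equiv\frac{dL}{dt}=\iint_{\xi<\xi'}N(\xi)S(\xi')\,d\xi\,d\xi'=\frac12\int z^2dN\ \ge\ v_0\equiv\frac{\pi^2}{12}. \tag{2.5}
$$

The second equality holds because the double integral is $\frac12\langle(\xi'-\xi)_+^2\rangle$ for two independent samples of $dN$. This proves (i).

The $n=0$ integral (2.4) was written for scaling solutions by Iancu, Itakura and McLerran [13]. The new step is its reduction to the variance. As a check, the cascade gives directly $v(0)=\int d^2y\,K\ln(y^2+w^2)=\int_0^1\ln(1+u)\,du/u=\pi^2/12$.

For $n\ge1$, the angular average of $|y+w|^{2n}$ is $\sum_j\binom nj^2y^{2j}w^{2n-2j}$. The terms $j=0$ and $j=n$ combine through Eq. (1.5), so that

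$$
\dot M_n=\frac12\sum_{j=1}^{n-1}\binom nj^2M_jM_{n-j}-\int z\,e^{n\xi}S\,d\xi .
$$

Since $-zS\le-aS+(a-z)_+$ for any $a$, it follows that

$$
\dot M_n\le\frac12\sum_{j=1}^{n-1}\binom nj^2M_jM_{n-j}-aM_n+\frac{e^{na}}{n^2Q^{2n}} . \tag{2.6}
$$

### 2.2 Geometric scaling solution

The link between the BK equation and branching random walks is well known [4, 14]. We need one theorem on such walks, due to Madaule (Propositions 2.1, 2.2 and Theorem 2.3 of Ref. [15]).

> Consider a non-lattice branching random walk that never dies out; infinitely many offspring are allowed. For the first generation put $X=\sum e^{-V}$ and $\tilde X=\sum V_+e^{-V}$. Suppose that $\langle X\rangle=1$ and $\langle\sum Ve^{-V}\rangle=0$, and that $\sum V^2e^{-V}$, $X\ln_+^2X$ and $\tilde X\ln_+\tilde X$ have finite means. For $\beta>1$ let $\tilde W_n=n^{3\beta/2}\sum e^{-\beta V}$, summed over generation $n$. Then $\mathrm{Prob}(\tilde W_n\ge e^{\beta s})\le C(1+s)e^{-s}$ for $s\ge1$. Also $\langle e^{-\theta\tilde W_n}\rangle\to\langle\exp(-c\,\theta^{1/\beta}Z)\rangle$, where $Z\in(0,\infty)$ is the limit of $\sum Ve^{-V}$.

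We observe the cascade at times that are multiples of $1/k$, and set $V=\chi(\bar\gamma)t-\bar\gamma\ln r_i^2$ and $\beta=1/\bar\gamma$. The walk is non-lattice, and the three linear conditions follow from Eq. (2.1).

For the two logarithmic conditions it suffices that $X_\gamma=\sum r_i^{2\gamma}$ has a finite moment of some order $p>1$ for each $\gamma\in(0,1)$. Take $1<p<\min(2,1/\gamma)$ and use $(a+b)^p\le a^p+b^p+2(ab)^{p/2}$ at the first splitting. This gives

$$
\partial_t\langle X_\gamma^p\rangle\le\chi(p\gamma)\langle X_\gamma^p\rangle+2e^{p\chi(\gamma)t}\int d^2y\,K\,(|y||w|)^{p\gamma},
$$

and the last integral converges. Strictly, one applies this to a truncated cascade and then uses Fatou's lemma. The theorem therefore applies.

Put $L_*=\kappa t-\frac{3}{2\bar\gamma}\ln(1+t)$. Since $\bar\gamma>1/2$, the tail bound gives

$$
\langle W_t^{1/2}\rangle\le Ce^{L_*/2} \tag{2.7}
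$$

at integer $t$. The branching property and Eq. (2.1) extend this to all $t$.

Eq. (1.1) now gives $|\partial_tS|\le C(1+re^{L_*/2})$, so $S$ is equicontinuous in $t$ at fixed $\xi+L_*$. The limits along the lattices $t\in\mathbb N/k$ agree, because each lattice contains the integers. Hence $W_te^{-L_*}$ converges in law, as $t\to\infty$ continuously, to a positive finite variable.

We next show that $|L-L_*|\le C$. The upper bound on $L$ follows from Eqs. (2.2) and (2.7) by Jensen's inequality. For the lower bound, choose $c_0$ such that $\mathrm{Prob}(\ln W_t\ge L_*-c_0)\ge1/2$ for all $t$, and let $d=L_*-c_0-\langle\ln W_t\rangle$. Whenever $d>0$ we have $\mathrm{Var}\ln W_t\ge d^2/2$. The sum rule then gives $\dot d\le\kappa-d^2/4$, so $d$ is bounded above.

Now take $a=n\kappa+1$ in Eq. (2.6). By induction on $n$, every $M_ne^{nL_*}$ is bounded. Since $S\le nM_n/r^{2n}$, we have, for all $t$ and $n$,

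$$
M_n\le C_nQ^{-2n},\qquad S\le C_ne^{-nz},\qquad N\le Ce^{z/2},\qquad \Omega\le C\ \text{ for } z\le1 . \tag{2.8}
$$

The last bound follows from Eq. (2.7) and Markov's inequality.

These uniform tails allow us to pass to the limit in the mean and the variance of $dN$. Hence

$$
L=\kappa t-\frac{3}{2\bar\gamma}\ln t+\text{const}+o(1),\qquad S\to\Sigma(z)=\big\langle\exp(-cZe^{\bar\gamma z})\big\rangle . \tag{2.9}
$$

The first formula is the familiar one of Refs. [3, 4]. Derivatives in $z$ converge too, since $S$ is a Laplace transform. The speed $v$ has a limit, which must be $\kappa$. The limiting front therefore satisfies

$$
\int z\,d\Sigma=0,\qquad-\int z^2\,d\Sigma=2\kappa . \tag{2.10}
$$

### 2.3 Initial condition at $Y=Y_A$ and the tail at large $r$

We have $D_\rho\ge0$ and $T_\rho\le M_1/\rho^2$. Eq. (2.3) with $\rho=r/4$ thus gives

$$
\partial_tS\ge-(z+Ce^{-z})S+R_{r/4},\qquad\text{and so}\qquad\partial_t\Omega\le z+Ce^{-z}. \tag{2.11}
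$$

The term $R$ allows a long dipole to break into a chain of short ones. We estimate this effect by a subadditivity argument of Fekete's type.

Fix $\ell\ge2$, $s\ge0$ and $0<\delta\le1$. Put

$$
r_n=1+n(\ell-1),\qquad t_k=s+\delta(1-2^{-k}),\qquad\delta_k=t_{k+1}-t_k .
$$

For $n\ge2$ let $n'=\lfloor n/2\rfloor$ and $n''=n-n'$, so that $r_n=r_{n'}+r_{n''}-1$. When $|x|=r_n$, there is a disc of radius $1/2$ in which $r_n/4\le|y|\le r_{n'}$ and $r_n/4\le|w|\le r_{n''}$. There $K\ge1/(2\pi r_n^2)$, and hence

$$
R_{r_n/4}\ge\frac{S(r_{n'})S(r_{n''})}{8r_n^2}.
$$

For $n\le2^{k+1}$ and $t\le s+1$, the coefficient $z+Ce^{-z}$ is at most $U_k=C(1+s+k+\ln\ell)$. Integrating Eq. (2.11) over one step gives

$$
\Omega(r_n,t_{k+1})\le\Omega(r_n,t_k)+U_k\delta_k ,
$$

$$
\Omega(r_n,t_{k+1})\le\Omega(r_{n'},t_k)+\Omega(r_{n''},t_k)+\ln(8r_n^2/\delta_k)+2U_k\delta_k .
$$

Use the first inequality for $n\le2^k$ and the second for $2^k<n\le2^{k+1}$. Then

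$$
q_k=\max_{n\le2^k}\frac{\Omega(r_n,t_k)+\ln(1/\delta)}{n}\qquad\text{obeys}\qquad q_{k+1}\le q_k+C2^{-k}U_k .
$$

Summing over $k$ and using monotonicity in $r$, we obtain

$$
\Omega(r,s+\delta)\le\Big(1+\frac{r}{\ell-1}\Big)\Big[\Omega(\ell,s)+\ln\frac1\delta+C(1+s+\ln\ell)\Big]. \tag{2.12}
$$

So $\bar m(t)=\limsup_{r\to\infty}\Omega/r$ is finite for every $t>0$, which already excludes a Gaussian tail. By Eq. (2.11), $\bar m$ is non-increasing. Letting $r\to\infty$ in Eq. (2.12) gives

$$
S(\ell,s)\le\delta^{-1}e^{C(1+s)}\,\ell^{\,C}\,e^{-\bar m(s+\delta)(\ell-1)} . \tag{2.13}
$$

For a lower bound on $\Omega$ we introduce

$$
F(\mu,t)=\frac12\int d\xi\,S\,[I_0(\mu r)-1]=\frac12\sum_{n\ge1}\frac{(\mu/2)^{2n}}{n!^2}M_n .
$$

Since $S$ is monotone, $F(\mu,t)<\infty$ implies $\liminf\Omega/r\ge\mu$. Use Eq. (2.6) with $a=1$, together with $4Q^2\ge e^{\gamma_E}$. Every partial sum of the series for $F$ then satisfies

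$$
\dot F\le F^2-F+h(\mu),\qquad h(\mu)=\frac12\sum_{n\ge1}\frac{(e^{1-\gamma_E}\mu^2)^n}{(n\,n!)^2}\le e^{3\mu},\qquad F(\mu,0)\le\frac{e^{\mu^2}-1}{2}. \tag{2.14}
$$

In particular $\partial_t(F+\sqrt h)\le(F+\sqrt h)^2$. Therefore

$$
F(\mu,t)<\infty\quad\text{if}\quad(t-s)\big[F(\mu,s)+\sqrt h\,\big]<1\ \text{ for some } s<t. \tag{2.15}
$$

We draw three conclusions.

1. Let $\mu<\bar m(t)$. Eq. (2.13) with $\delta=t-s$ and dominated convergence give $(t-s)F(\mu,s)\to0$ as $s\uparrow t$. By Eq. (2.15), $F(\mu,t)$ is finite. Hence the limit $m(t)=\bar m(t)$ exists.
2. For $\mu=1/2$ we have $F(\mu,0)<1/2$ and $h<\frac12(e^{0.39}-1)<1/4$. By Eq. (2.14), $F$ never reaches $1/2$. Hence $m_\infty\ge1/2$.
3. For $t\to0$, Eq. (2.15) with $s=0$ gives $m\ge(1-o(1))\sqrt{\ln(1/t)}$. Eq. (2.12) with $s=0$, $\delta=t$ and $\ell=2\sqrt{\ln(1/t)}$ gives the matching upper bound.

This proves (iii).

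### 2.4 General solution

Integrate Eq. (2.11) at fixed $r$, starting from time $s$ or from the time at which $z=0$, whichever is later. Using $\dot z\ge v_0$ and the last bound in Eq. (2.8), we find

$$
\Omega(r,t)-G(r,t)\le\Omega(r,s)+C\qquad(t\ge s). \tag{2.16}
$$

For $s=0$ this reads $\Omega\le G+r^2/4+C$. An expression of the type (1.4) is thus an upper bound on $\Omega$.

We now prove the complementary bound: for each $0\le\mu<m_\infty$,

$$
\Omega(r,t)\ge G(r,t)+\mu r-C_\mu\qquad\text{for all } r,t . \tag{2.17}
$$

Two estimates are needed. First, for every $n\ge0$,

$$
S\,e^{\mu r}\le C_{n,\mu}\,e^{-nz}. \tag{2.18}
$$

For $r\le2$ this is Eq. (2.8). For $r\ge2$, write $S=S^{1-\epsilon}S^{\epsilon}$. Bound the first factor by Eq. (2.13) with $\delta=1$, and the second by Eq. (2.8) with a large exponent. The factor $e^{Ct}$ is absorbed because $z\ge v_0t$ there.

Second, for $z\ge1$, $k\ge1$ and any fixed $c$,

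$$
\int_0^rdy\;y^{k-1}\,S(y)\,e^{\mu y+czy/r}\le CQ^{-k}. \tag{2.19}
$$

For $y<r/z$ the factor $e^{czy/r}$ is bounded, and Eq. (2.18) applies directly. The rest of the integral is at most $C_nr^k(z^2e^{-z})^ne^{cz}$, which is $O(Q^{-k})$ for large $n$.

Now compare $\Omega$ with

$$
\Psi=G+\mu r+C_1\big(e^{-z_+/3}+e^{-v_0t/2}\big)-C_2 .
$$

Given $C_1$, choose $C_2$ so that $\Psi<0$ for $z\le1$ and $\Psi<r^2/4$ at $t=0$. Suppose that, on some bounded range $r\le r_{\max}$, $\Omega$ touches $\Psi$ for the first time at $(x,t)$. Then $z>1$ and $\partial_t\Omega\le\partial_t\Psi$ at this point.

For $|w|\le r$ we have $S(w)/S(x)\le e^{\Psi(x)-\Psi(w)}$, and for $|w|\ge r$ we have $S(w)\le S(x)$. Also $0\le\partial_\xi G\le z_+/v_0$, and the $C_1$ term of $\Psi$ does not increase with $r$. Hence, for $|w|\ge r/2$,

$$
\frac{S(w)}{S(x)},\ \frac{f(w)}{f(x)}\ \le\ e^{cz|y|/r+\mu|y|},
$$

with $c$ independent of $C_1$ and $C_2$.

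Take $\rho=r/2$ in Eq. (2.3). From $e^a-1\le ae^a$ and Eq. (2.19) with $k=1$,

$$
D/S\le C(z/r+1)/Q\le C\big(e^{-z/3}+e^{-v_0t/2}\big).
$$

In $R$ the kernel has a finite, $r$-independent integral, and by symmetry we may take $|y|\le|w|$. If $|w|\ge r$, then $S(y)S(w)/S(x)\le S(y)$. Otherwise $|y|\le r$, and this ratio is at most $S(y)e^{\mu|y|+cz}$. In both cases Eq. (2.18) gives $R/S\le Ce^{-z}$.

Therefore $\partial_t\Omega\ge z-C(e^{-z/3}+e^{-v_0t/2})$. For large $C_1$ this exceeds $\partial_t\Psi$, a contradiction. Since $r_{\max}$ is arbitrary, Eq. (2.17) is proved.

Finally, choose $s=t_\epsilon$ with $m(s)<m_\infty+\epsilon$, so that $\Omega(r,s)\le(m_\infty+\epsilon)r+C_\epsilon$. Eqs. (2.16) and (2.17) then give Eq. (1.9).

## 3 Matching two solutions: at small $r$ and at large $r$

### 3.1 Corrections at large $z$

Consider the domain $z\ge1$, $r\le1+t$. In it $1+r\le Cz$, because $z\ge v_0t+L(0)$ for $r\ge1$. Use Eq. (2.17), and Eq. (2.16) with $s=1$ (or $s=0$ if $t<1$). They give $|\Omega-G|\le Cz$ at size $r$ and at all smaller sizes.

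We regard $S$ and $\Omega$ as functions of $u=r^2$. Since $\partial_\xi G\le z/v_0$,

$$
\Lambda\equiv8+\tfrac87\big[\Omega(u)-\Omega(u/8)\big]\le Cz .
$$

By concavity, $S((1-\theta)u)\le e^{\theta\Lambda}S(u)$ for $0\le\theta\le7/8$.

Put $\eta=uW_t/4$ and use $\eta^k\le k!\,\Lambda^ke^{\eta/\Lambda}$. For $\theta\le3/4$ we get

$$
u^k\big|S^{(k)}((1-\theta)u)\big|=\big\langle\eta^ke^{-(1-\theta)\eta}\big\rangle\le k!\,\Lambda^k\,e^{1+\theta_+\Lambda}\,S(u). \tag{3.1}
$$

Hence, for $|y|\le r/2$, all $k$-th derivatives of $f$ on the segment from $x$ to $w$ are bounded by $C_k(z/r)^ke^{cz|y|/r}f(x)$.

Take $\rho=r/2$ in Eq. (2.3). By Eq. (2.8), both $T$ and $R/S\le Ce^{\Lambda}S(u/4)$ are $O(e^{-nz})$ for every $n$. In $D$, expand $f(x-y)$ through order $2J+1$ and average over the direction of $y$. The term of order $2n$ is

$$
\frac{y^{2n}}{n!^2}\Big(\frac{\nabla^2}{4}\Big)^nf=\frac{y^{2n}}{n!^2\,r^{2n+2}}\prod_{j=1}^n(\partial_\xi-j)^2S .
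$$

The remainder is bounded by Eq. (2.19) with $k=2J+2$. By Eq. (2.8), extending the $y$ integrals to infinity costs only $O(e^{-nz})S$ for every $n$. Thus, for each $J\ge0$,

$$
\partial_tS=-zS+\sum_{n=1}^J\frac{M_n}{n!^2\,r^{2n}}\prod_{j=1}^n(\partial_\xi-j)^2S+O\big((z^2e^{-z})^{J+1}\big)\,S . \tag{3.2}
$$

For $J=0$ this says $\partial_t(\Omega-G)=O(z^2e^{-z})$. A point at fixed $r$ stays in the domain as $t$ grows, and $\dot z\ge v_0$. So the limit

$$
B(r)=\lim_{t\to\infty}\big[\Omega(r,t)-G(r,t)\big]
$$

exists, and integration from $t$ to $\infty$ gives Eq. (1.8). Eq. (1.9) then yields $B(r)/r\to m_\infty$.

For the scaling solution, write $\partial_t|_r=\partial_t|_z+v\,\partial_z$. Average Eq. (3.2) over $[t,t+1]$ at fixed $z$ and let $t\to\infty$:

$$
\kappa\Sigma'=-z\Sigma+\sum_{n=1}^J\frac{\sigma_n}{n!^2}\,e^{-nz}\prod_{j=1}^n(\partial_z-j)^2\Sigma+O\big((z^2e^{-z})^{J+1}\big)\,\Sigma . \tag{3.3}
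$$

The case $J=0$ shows that $H=\Sigma\,e^{z^2/2\kappa}$ tends to a finite limit $A>0$, with error $O(z^2e^{-z})$.

Inserting $H=A\sum_nP_n(z)e^{-nz}$, with $P_0=1$, gives the recursion

$$
\kappa\,(P_n'-nP_n)=\sum_{j=1}^n\frac{\sigma_j}{j!^2}\prod_{i=n-j+1}^{n}\Big(\partial_z-\frac z\kappa-i\Big)^2P_{n-j}. \tag{3.4}
$$

It has a unique polynomial solution $P_n$, of degree at most $2n$.

To justify the series, let $H_J$ be its sum through $n=J$. Suppose that $H-H_{J-1}=O(e^{-(J-\epsilon)z})$ for every $\epsilon>0$. By Eq. (3.1), each derivative of $H$ grows at most polynomially. The Landau–Kolmogorov interpolation inequality on unit intervals then gives the same estimate for each derivative of $H-H_{J-1}$.

Eq. (3.3) now yields $(H-H_J)'=O(e^{-(J+1-\epsilon)z})$, and integration from infinity completes the induction. Comparing with the next order, we obtain for every $J$

$$
\Sigma(z)=A\,e^{-z^2/2\kappa}\Big[\sum_{n=0}^JP_n(z)\,e^{-nz}+O\big(z^{2J+2}e^{-(J+1)z}\big)\Big]. \tag{3.5}
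$$

For $n=1$ the right-hand side of Eq. (3.4) is $\sigma_1[(z+\kappa)^2-\kappa]/\kappa^2$, which gives Eq. (1.7). This proves (ii).

The first correction has relative size $z^2e^{-z}$. It is parametrically larger than the correction of Ref. [7], whose relative size is about $e^{-z^2/2\kappa}$. It comes from the change in size of the parent dipole when it emits a daughter of size about $1/Q$.

### 3.2 Matching procedure

Fix $z=z_1\ge1$ and let $r\to0$. Then $\Omega\to-\ln\Sigma(z_1)$. Since $v\to\kappa$, we also have $G=\int_0^{z_1}z\,dz/v\to z_1^2/2\kappa$. Eq. (1.8) therefore gives

$$
\limsup_{r\to0}\big|B(r)+\ln H(z_1)\big|\le Cz_1^2e^{-z_1}.
$$

Letting $z_1\to\infty$ gives $B(0+)=-\ln A$, which completes (iv). The two solutions join without any adjustable matching point.

Suppose that another saturation scale $Q_s$ is used, with $Q_s/Q$ tending to a positive constant. By Eq. (1.5), the variable in the Levin–Tuchin law is $z=z_s+\mathrm{Const}$, where

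$$
\mathrm{Const}=\int_{-\infty}^0N\,dz_s-\int_0^\infty(1-N)\,dz_s \tag{3.6}
$$

is evaluated on the scaling solution.

The term $-A\sqrt{\kappa\pi/2}$ in Eq. (1.3) is what Eq. (3.6) gives if the first integral is dropped and $Ae^{-z_s^2/2\kappa}$ is used in the second for all $z_s>0$. The term $2\psi(1)$ arose in Ref. [7] in momentum space and has no counterpart here.

### 3.3 Violation of geometric scaling at small $r$

Refs. [7, 8] have geometric scaling in the whole part of the saturation region where $r\ll1$. Eq. (1.8) shows that the logarithm in Eq. (2.9) spoils this.

Let $z=\theta\kappa t$ with $0<\theta<1$ fixed, so that $r\to0$ as $t\to\infty$. Define $t_r$ by $rQ(t_r)=1$, and put $\tau=t-t_r$ and $\nu=3/(2\bar\gamma)$. Eq. (2.9) gives $t_r/t\to1-\theta$ and

$$
\kappa\tau=z+\nu\ln\frac t{t_r}+o(1),\qquad G=\frac{\kappa\tau^2}{2}-\nu\Big(t\ln\frac t{t_r}-\tau\Big)+o(t).
$$

Eliminating $\tau$, and using that $B$ is bounded near $r=0$, we find

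$$
\Omega=\frac{z^2}{2\kappa}+\frac{3t}{2\bar\gamma}\big[\theta+(1-\theta)\ln(1-\theta)\big]+o(t). \tag{3.7}
$$

The bracket is positive and strictly convex in $\theta$, so it cannot be absorbed into a shift of $z$. On every such ray, $S$ lies below the scaling solution by a factor that is exponentially small in rapidity.

## 4 Conclusions

For the BK equation with the full kernel and the MV initial condition, we have shown that

$$
N=1-\exp\Big\{-\int_0^tds\,\big[\ln r^2Q^2(s)\big]_+-B(r)+O(z^2e^{-z})\Big\}
$$

for $z\ge1$ and $r\le1+t$. Eq. (1.9) continues this solution, with logarithmic accuracy, to all dipole sizes.

At fixed $z$ and large rapidity, the solution becomes the Levin–Tuchin law, with the exact shift (3.6) and the power corrections (3.5). At large $r$, the term $r^2/4$ of the linearized solution is replaced by $m_\infty r$, because a long dipole survives more easily as a chain of short ones. Neither the linearized equation nor the leading twist kernel contains this process.

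The constants $A$, $\sigma_n$, $m_\infty$ and the function $B$ are uniquely defined above, but we have not found them in closed form. Running coupling, impact parameter dependence and the logarithm in the full MV formula are not treated.

## References

[1] A. H. Mueller, Nucl. Phys. B 415 (1994) 373.

[2] I. Balitsky, Nucl. Phys. B 463 (1996) 99; Y. V. Kovchegov, Phys. Rev. D 60 (1999) 034008.

[3] A. H. Mueller and D. N. Triantafyllopoulos, Nucl. Phys. B 640 (2002) 331.

[4] S. Munier and R. Peschanski, Phys. Rev. Lett. 91 (2003) 232001; Phys. Rev. D 69 (2004) 034008.

[5] E. Levin and K. Tuchin, Nucl. Phys. B 573 (2000) 833.

[6] L. McLerran and R. Venugopalan, Phys. Rev. D 49 (1994) 2233; K. Golec-Biernat and M. Wüsthoff, Phys. Rev. D 59 (1998) 014017.

[7] C. Contreras, E. Levin and R. Meneses, *Non linear evolution: revisiting the solution in the saturation region*, arXiv:1406.1212.

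[8] C. Contreras, E. Levin and R. Meneses, *Homotopy solution to non-linear evolution for heavy nuclei*, arXiv:2302.10497.

[9] B. Ducloué, E. Iancu, A. H. Mueller, G. Soyez and D. N. Triantafyllopoulos, arXiv:1902.06637.

[10] C. Contreras, J. Garrido and E. Levin, arXiv:2603.21775.

[11] R. Abir and M. Siddiqah, arXiv:1702.03640.

[12] J. Bertoin and B. Mallein, *Infinitely ramified point measures and branching Lévy processes*, Ann. Probab. 47 (2019) 1619.

[13] E. Iancu, K. Itakura and L. McLerran, Nucl. Phys. A 708 (2002) 327, hep-ph/0203137, Eq. (2.11).

[14] S. Munier, *Lecture notes on "Quantum chromodynamics and statistical physics"*, arXiv:1410.6478.

[15] T. Madaule, *Convergence in law for the branching random walk seen from its tip*, J. Theor. Probab. 30 (2017) 27, arXiv:1107.2543.
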